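\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ang}{\measuredangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{Infinite simple geodesics on Alexandrov surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that isosceles tetrahedra are the only closed convex surfaces which carry an infinite geodesic without self-intersections. We also decide, for every lower curvature bound, whether a Baire typical Alexandrov surface carries one.
\end{abstract}

{\small Math. Subj. Classification (2020): 53C45, 53C22, 52A15}

\section{Introduction}

Throughout, an \emph{Alexandrov surface} is a compact connected $2$-dimensional Alexandrov space with empty boundary \cite{BGP}. We write $\A(\kappa)$ for the space of those with curvature at least $\kappa$, with the Gromov--Hausdorff metric. Up to scaling, $\kappa$ is $-1$, $0$ or $1$. The members of $\A(0)$ are the flat tori, the flat Klein bottles, the nonnegatively curved projective planes and the \emph{convex surfaces}. The latter are the boundaries of convex bodies in $\R^3$, together with the doubly covered planar convex bodies. Each $\A(\kappa)$ is a Baire space \cite{IRV1}, and \emph{most} means all outside a set of first category.

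A \emph{segment} is a shortest path, and a \emph{geodesic} is a unit speed curve which is locally a segment. A \emph{ray} is a geodesic defined on $[0,\infty)$; it is not required to minimize length. A geodesic is \emph{simple} if it is injective, so a periodic ray is not simple.

There are two classical sources of simple rays, both built from a lattice $\Lambda\subset\R^2$. One is the flat torus $\R^2/\Lambda$. The other is the quotient of $\R^2$ by the maps $x\mapsto\pm x+\lambda$, $\lambda\in\Lambda$. This quotient is an \emph{isosceles tetrahedron}: the surface of a tetrahedron with four congruent faces, possibly degenerated to a doubly covered rectangle. On both surfaces, a line which misses $\frac12\Lambda$ and is parallel to no lattice vector projects to a simple geodesic.

\medskip

Geodesics on general convex surfaces can be scarce. P. Gruber showed that most convex surfaces have no closed geodesic \cite{Gr}. Even the existence of one ray on each convex surface was unknown (see \cite{Z2}) until V. Kapovitch, A. Lytchak and A. Petrunin proved that almost every direction gives one \cite{KLP}. On the other hand, T. Zamfirescu proved that most convex surfaces carry simple geodesics of arbitrarily large finite length \cite{Z1}. These results leave open whether a typical convex surface carries a simple geodesic of infinite length and, more generally, which convex surfaces do.

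The answer is known for polyhedra: by the work of J. Itoh, J. Rouyer and C. V\^{\i}lcu \cite{IRV2}, a convex polyhedron with a simple ray is an isosceles tetrahedron. The analogous question for closed geodesics is also settled. Isosceles tetrahedra are the only convex surfaces with arbitrarily long simple closed geodesics, as shown by V. Protasov for polyhedra \cite{Pr} and by A. Akopyan and A. Petrunin in general \cite{AP}. The argument of \cite{IRV2} depends on having finitely many vertices, and that of \cite{AP} on the two discs bounded by a closed geodesic. Neither is available for a ray on a general surface.

\medskip

In this paper we answer the question, with no regularity assumption. Flat tori and isosceles tetrahedra are the only surfaces in $\A(0)$ with a simple ray (Theorem \ref{main}). On any other surface in $\A(0)$, each ray returns to a fixed initial arc of itself at bounded time intervals, so its number of self-intersections grows at least linearly (Theorem \ref{return}). Thus Zamfirescu's theorem does not extend to infinite length. The sign of the curvature bound is essential, since all surfaces in an open and dense subset of $\A(-1)$ carry simple rays (Theorem \ref{neg}).

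Section \ref{S2} lists the known results that we need. In Section \ref{S3} we show that a simple ray is recurrent, and in Section \ref{S4} that the curvature of a thin digon concentrates near one point. Section \ref{S5} combines these facts. As in \cite{AP}, the aim there is to find four small sets, each of curvature almost $\pi$. Section \ref{S6} treats typical surfaces.

\section{Prerequisites}\label{S2}

The facts recalled here without reference can be found in \cite{Al} or \cite{BGP}.

The distance between $x$ and $y$ is written $|xy|$. The space of directions $\Sigma_x$ is a circle. Its length, the \emph{total angle} at $x$, is at most $2\pi$, and $x$ is \emph{conical} if it is smaller. Interior points of geodesics are not conical, and a geodesic is determined by its initial direction. So two geodesics with a common interior point either coincide near it or cross there. If segments issuing from $y$ converge to a segment, then their directions at $y$ converge to its direction. The angle between two segments is at least the corresponding comparison angle.

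Let $A\in\A(0)$. For a point $q$ and a geodesic $c$, the function $t\mapsto|qc(t)|^2-t^2$ is concave. When $c(t)\ne q$, the right derivative of $|qc(t)|$ is $-\cos\varphi$, where $\varphi$ is the least angle between $c$ and a segment to $q$. If some point of $A$ has total angle $\Theta$, then Bishop's inequality gives
\begin{equation}\label{bishop}
\operatorname{area}A\le\tfrac12\Theta(\diam A)^2 .
\end{equation}
The \emph{curvature measure} $\omega$ is a nonnegative Borel measure, determined locally by the metric. It gives to a point $2\pi$ minus its total angle, and to a whole convex surface $4\pi$. The interior of a geodesic digon with angles $\alpha,\beta$ has curvature $\alpha+\beta$.

A convex surface with four points of curvature $\pi$ is an isosceles tetrahedron, since its double cover branched at these points is a flat torus; see also \cite{AP}.

\begin{lemma}[Alexandrov \cite{Al}]\label{real}
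Every sphere in $\A(0)$ is isometric to a convex surface. The curvature of a Borel subset of a convex surface is the area of the set of outer unit normals at its points.
\end{lemma}

\begin{lemma}[Gluing theorem \cite{Al,Po}]\label{glue}
Suppose that a closed surface is assembled from finitely many geodesic polygons, taken from members of $\A(\kappa)$ or from the plane of curvature $\kappa$. If the angles which meet at any point add up to at most $2\pi$, then the surface lies in $\A(\kappa)$.
\end{lemma}

Limits of geodesics are quasigeodesics in the sense of G. Perelman and A. Petrunin. We need only the following consequence.

\begin{lemma}[{\cite{PP}, \cite[\S5.1]{Pe}}]\label{quasi}
Let $A\in\A(0)$, let $c:\R\to A$ be a locally uniform limit of geodesics, and put $y=c(0)$. There are $\xi^+,\xi^-\in\Sigma_y$ such that
\begin{equation}\label{polar}
\cos\ang(\xi^+,\zeta)+\cos\ang(\xi^-,\zeta)\ge0\qquad\text{for all }\zeta\in\Sigma_y .
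\end{equation}
Moreover, if $\zeta$ is the direction of a segment from $y$ to $q$, then
\begin{equation}\label{hinge}
|q\,c(\pm s)|^2\le|qy|^2+s^2-2s|qy|\cos\ang(\xi^\pm,\zeta)\qquad\text{for all }s\ge0 .
\end{equation}
\end{lemma}

As in \cite{RV2}, we use Perelman's stability theorem to view nearby surfaces as metrics on one topological surface.

\begin{lemma}[Stability theorem \cite{Per}]\label{stab}
Let $A_n\to(A,d)$ in $\A(\kappa)$. For large $n$, the surface $A_n$ is isometric to $(A,d_n)$, where the metrics $d_n$ induce the topology of $A$ and converge uniformly to $d$.
\end{lemma}

A \emph{collar} is a region isometric to the part $|r|\le h$ of a hyperbolic cylinder $dr^2+\cosh^2r\,dt^2$, $t\in\R/\lambda\mathbb Z$, for some $h,\lambda>0$. The next result is obtained in \cite[\S3]{RV1}, by cutting a Riemannian surface along a simple closed geodesic and inserting a thin hyperbolic cylinder.

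\begin{lemma}[\cite{RV1}]\label{collar}
The surfaces which contain a collar are dense in $\A(-1)$.
\end{lemma}

\section{Recurrence of simple rays}\label{S3}

The goal of this section is Lemma \ref{rec}. We first introduce coordinates in which all geodesics are almost straight.

\begin{lemma}\label{chart}
Let $p$ be a non-conical point of $A\in\A(0)$, and let $0<\eps<1/100$. There is a homeomorphism $\Phi$ from an open neighbourhood $U$ of $p$ onto an open subset of $\R^2$, with $\Phi(p)=0$ and with the following properties.
\begin{enumerate}
\item[(i)] $(1-\eps)|xy|\le\|\Phi(x)-\Phi(y)\|\le(1+\eps)|xy|$ for $x,y\in U$.
\item[(ii)] For every geodesic $c$ in $U$ there is a unit vector $v$, called a \emph{heading} of $c$, such that
$\|\Phi(c(t))-\Phi(c(s))-(t-s)v\|\le\eps|t-s|$ for all $s,t$.
\item[(iii)] If two geodesics in $U$ issue from one point with headings $v,v'$, then the angle between them is within $3\eps$ of $\ang(v,v')$.
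\item[(iv)] Let $c_1,c_2:[-r,r]\to U$ be geodesics with headings $v_1,v_2$, and let $|c_1(0)c_2(0)|\le2\eps r$. If $|\sin\ang(v_1,v_2)|>5\eps$, then $c_1$ and $c_2$ have a common interior point. In particular, if they are disjoint, then $v_1$ is within $6\eps$ of $v_2$ or of $-v_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta$ be much smaller than $\eps$, and write $o(1)$ for quantities which tend to $0$ with $\delta$. Since $\Sigma_p$ has length $2\pi$, there are points $a_1,b_1,a_2,b_2$ whose comparison angles at $p$ exceed $\pi-\delta$ for the two pairs $a_i,b_i$, and $\pi/2-\delta$ for the other four pairs. Take a ball $U$ about $p$ at all points of which the same holds. We also require $\diam U\le\delta\rho$, where $\rho$ is the distance from $U$ to the four points. Put
\[
\Phi(x)=\bigl(|a_1p|-|a_1x|,\ |a_2p|-|a_2x|\bigr).
\]
By \cite[Theorem 9.4]{BGP}, after shrinking $U$, the map $\Phi$ is open and satisfies (i).

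For $x\in U$ there is a map $\iota_x$ from $\Sigma_x$ to the unit circle which changes angles by $o(1)$, and which sends all directions of segments to $a_i$ and $b_i$ within $o(1)$ of the basis vector $e_i$ and of $-e_i$, respectively. Let $c$ be a geodesic in $U$. By the first variation formula, the right derivative of $\Phi\circ c$ is within $o(1)$ of $\iota_{c(t)}(\dot c(t))$, and that of $|a_ic(t)|+|b_ic(t)|$ is $o(1)$.

By the concavity recalled in Section \ref{S2}, the right derivatives of $|a_ic(t)|$ and $|b_ic(t)|$ can increase by at most $3\delta$ during a time $3\diam U$. As their sum remains $o(1)$, each of them varies by $o(1)$. So, during such a time, the right derivative of $\Phi\circ c$ stays within $o(1)$ of one unit vector. By (i), $c$ is then shorter than $3\diam U$. This gives (ii). Any heading is within $\eps$ of the initial derivative of $\Phi\circ c$, which gives (iii).

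For (iv), the map $(t,u)\mapsto\Phi(c_1(t))-\Phi(c_2(u))$ differs on $[-r,r]^2$ from the linear map $(t,u)\mapsto tv_1-uv_2$ by less than $5\eps r$. On the boundary of this square, the linear map has norm at least $r|\sin\ang(v_1,v_2)|>5\eps r$. By a degree argument, the first map vanishes at an interior point.
\end{proof}

\begin{lemma}\label{rec}
Let $\gamma$ be a ray on $A\in\A(0)$. Suppose that for each positive integer $n$ there is a compact interval $I_n$ of length $n$ with $\gamma(I_n)\cap\gamma([0,n])=\emptyset$. Then $\gamma$ is injective on $(0,\infty)$, and each of its points is the limit of a sequence $\gamma(s_k)$ with $s_k\to\infty$.
\end{lemma}

\begin{proof}
Let $K$ be the set of limits of sequences $\gamma(s_k)$, where $s_k\in I_{n_k}$ and the distance from $s_k$ to the ends of $I_{n_k}$ tends to infinity. For such a sequence, $n_k\to\infty$ and $s_k\to\infty$. The set $K$ is non-empty and compact. By Ascoli's theorem, each $y\in K$ is the point $c(0)$ of a curve $c:\R\to K$ as in Lemma \ref{quasi}. Let $f(t)$ be the distance from $\gamma(t)$ to $K$.

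\medskip\noindent\textbf{Step 1.} \emph{The function $f$ is concave on every open interval where it is positive.}

We adapt Perelman's proof that the distance to the boundary of a nonnegatively curved space is concave \cite{Per}. Suppose that $t_0>0$ and $R=f(t_0)>0$. Put $x_u=\gamma(t_0+u)$, let $y\in K$ be nearest to $x_0$, and take $c$ and $\xi^\pm$ at $y$ as above.

Let $\eta\in\Sigma_y$ be the direction of any segment to $x_0$. By \eqref{hinge} and the choice of $y$, we have $\ang(\xi^\pm,\eta)\ge\pi/2$. By \eqref{polar}, both angles equal $\pi/2$.

Each of the two arcs of length $\pi/2$ which start at $\eta$ in $\Sigma_y$ ends at $\xi^+$ or at $\xi^-$. This is clear if $\xi^+\ne\xi^-$. If $\xi^+=\xi^-$, then \eqref{polar} forces $\Sigma_y$ to have length $\pi$, and both arcs end at $\xi^+$.

Now let $\zeta$ be the direction of a segment from $y$ to $x_u$. For small $|u|$ we can choose $\eta$ so that $\psi=\ang(\eta,\zeta)<\pi/2$. Then one of $\xi^\pm$ makes with $\zeta$ an angle $\theta\le\pi/2-\psi$. Using \eqref{hinge} with $s=|yx_u|\cos\theta$, and then comparing $\psi$ with the comparison angle at $y$ of the triangle $yx_0x_u$, we get
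\[
f(t_0+u)\le|yx_u|\sin\theta\le|yx_u|\cos\psi\le\frac{R^2+|yx_u|^2-u^2}{2R}.
\]
The right-hand side is a concave function of $u$, equal to $R$ at $u=0$. So the continuous function $f$ has a local affine upper support at every $t_0>0$ where it is positive. This proves Step 1.

\medskip\noindent\textbf{Step 2.} \emph{If $t_0>0$ and $f(t_0)=0$, then $f(t_0+u)=o(u)$.}

Write $p=\gamma(t_0)=\lim\gamma(s_k)$, as in the definition of $K$. Apply Lemma \ref{chart} at $p$, with any $\eps$. For small $r$ and large $k$, the geodesics $c_0(u)=\gamma(t_0+u)$ and $c_k(u)=\gamma(s_k+u)$, $|u|\le r$, lie in $U$ and are disjoint. By (iv), after reversing $c_k$ if necessary, their headings differ by at most $6\eps$. By (ii),
\[
\|\Phi(c_k(u))-\Phi(c_0(u))\|\le\|\Phi(c_k(0))\|+8\eps|u| .
\]
The limit points of $c_k(u)$ lie in $K$, so $f(t_0+u)\le9\eps|u|$ for $|u|\le r$.

\medskip\noindent\textbf{Step 3.} \emph{The ray $\gamma$ lies in $K$.}

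Suppose that $\{t>0:f(t)>0\}$ is not empty. None of its components has a finite end $t_0>0$, because by Step 1 the function $f$ would grow at least linearly on one side of $t_0$, contrary to Step 2. So $f$ is positive and concave on $(0,\infty)$, hence nondecreasing. But $f(s_k)\to0$ for any sequence which defines a point of $K$. This contradiction proves Step 3, and with it the second assertion of the lemma.

\medskip\noindent\textbf{Step 4.} \emph{The ray $\gamma$ is injective on $(0,\infty)$.}

Suppose that $\gamma(t_1)=\gamma(t_2)=p$, with $0<t_1<t_2$. Since $p\in K$, we can compare both branches of $\gamma$ at $p$ with the same arc $c_k$, as in Step 2. Their headings agree up to sign and an error of $12\eps$. As $\eps$ is arbitrary, (iii) shows that the branches are tangent.

Hence $\gamma(t_1+u)=\gamma(t_2\pm u)$ for all $u\ge0$ for which both sides are defined. With the minus sign, $\gamma$ would turn back at time $(t_1+t_2)/2$, which a geodesic cannot do. With the plus sign, the whole ray would lie in $\gamma([0,t_2])$, contrary to the hypothesis.
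\end{proof}

\section{Two lemmas on thin surfaces}\label{S4}

The results of this section locate the curvature of a digon with one short side. The first says that a thin convex surface is curved mainly at its two ends.

\begin{lemma}\label{thin}
Let $T$ be a convex surface of area $a$ and intrinsic diameter $D$, and let $0<\theta<1$. There are closed sets $E^+,E^-\subset T$, each of intrinsic diameter at most $10a/(\theta D)$, such that
\[
\omega\bigl(T\setminus(E^+\cup E^-)\bigr)\le4\pi\theta .
\]
\end{lemma}

\begin{proof}
Let $C$ be the convex body bounded by $T$, possibly planar. Let $P,Q\in C$ realize its Euclidean diameter $d$, and let $w$ be the largest distance from a point of $C$ to the line $PQ$. Plane sections of $C$ have perimeter at most $\pi d$, so $D\le\pi d/2$. Since $C$ contains a triangle of area $dw/2$, we have $a\ge dw$. Thus $w\le\pi a/(2D)$.

Put $e=(Q-P)/d$. Each $y\in T$ can be written as $y=Q-se+v$, with $0\le s\le d$, $v\perp e$ and $\|v\|\le w$. Define $E^+$ by $s\le w/\theta$, and $E^-$ by $d-s\le w/\theta$.

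If $u$ is an outer unit normal at $y$ with $\langle u,e\rangle\ge\theta$, then
\[
0\le\langle y-Q,u\rangle\le-s\theta+w ,
\]
so $y\in E^+$. Similarly, $\langle u,e\rangle\le-\theta$ implies $y\in E^-$. The normals at all other points therefore lie in the belt $|\langle u,e\rangle|<\theta$, which has area $4\pi\theta$. By Lemma \ref{real}, this gives the curvature estimate.

In a plane through $P$, $Q$ and $y$, the point $y$ is joined to $Q$ on $T$ by a convex arc contained in a rectangle with sides $s$ and $w$. This arc has length at most $s+2w$. Hence $\diam E^+\le6w/\theta\le10a/(\theta D)$, and likewise for $E^-$.
\end{proof}

\begin{lemma}\label{digon}
Let $S$ be a convex surface of area $1$, and let $0<\eta<1/100$. Let $B\subset S$ be a closed disc bounded by a geodesic arc and a segment $\tau$. Suppose that $\tau$ has length at most $\eta$, and that both angles of $B$ are within $\eta$ of $\pi/2$. Denote by $V$ the closed $30\eta^{1/4}$-neighbourhood of $\tau$. Then $\inte B$ contains a Borel set $Y$ with
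\[
\diam Y\le30\eta^{1/4},\qquad \omega(Y)\ge\pi-13\eta^{1/4}-\omega(V).
\]
\end{lemma}

\begin{proof}
Attach to $B$, along $\tau$, a Euclidean isosceles triangle $\Delta$ with base $\tau$ and base angles $\pi/2-\eta$. Its height is at most $1/2$. All angles of the disc $B\cup\Delta$ are at most $\pi$, so its double $T$ is a convex surface by Lemmas \ref{glue} and \ref{real}. The area $a$ of $T$ is at most $3$.

The apex $z$ of $\Delta$ has total angle $4\eta$ in $T$. By \eqref{bishop}, the diameter $D$ of $T$ satisfies $a\le2\eta D^2$, whence $a/D\le\sqrt{2\eta a}\le3\sqrt\eta$. Lemma \ref{thin}, with $\theta=\eta^{1/4}$, gives two sets $E^\pm$ of diameter at most $30\eta^{1/4}$. The curvature of $z$ is $2\pi-4\eta>4\pi\theta$, so $z$ lies in one of them, say $E^-$.

Define $g:T\to S$ by folding $T$ onto $B\cup\Delta$ and projecting $\Delta$ orthogonally onto $\tau$. This map does not increase distances, and $g(z)\in\tau$. Hence $g(E^-)\subset V$.

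Identify $\inte B$ with one of its two copies in $T$. This preserves the curvature measure, and $g$ is the identity on this copy. Put $Y=E^+\cap\inte B$. Then $Y$ has the required diameter in $S$. Since $\omega(\inte B)\ge\pi-2\eta$, we obtain
\[
\omega(Y)\ge\pi-2\eta-4\pi\eta^{1/4}-\omega(V)\ge\pi-13\eta^{1/4}-\omega(V).\qedhere
\]
\end{proof}

\section{Simple rays in nonnegative curvature}\label{S5}

We come to the main result.

\begin{theorem}\label{main}
A surface in $\A(0)$ carries a simple ray if and only if it is a flat torus or an isosceles tetrahedron.
\end{theorem}

The next lemma provides the digons to which Lemma \ref{digon} will be applied. The count in its proof is the usual Euler characteristic count for line fields on the sphere.

\begin{lemma}\label{four}
Let $\gamma$ be a simple ray on a convex surface $S$, let $p=\gamma(1)$, and let $0<\eps<10^{-4}$. There are four closed discs in $S$ with disjoint interiors and with the following properties. Each is bounded by an arc of $\gamma$ and a segment of length at most $\eps$ lying within distance $\eps$ of $p$, and both its angles are within $12\eps$ of $\pi/2$.
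\end{lemma}

\begin{proof}
\textbf{Step 1.} \emph{A transversal.}
Take $\Phi$ and $U$ from Lemma \ref{chart} at $p$, with $\gamma(0)\notin U$. Choose $r>0$ so that the closed ball of radius $2r$ about $p$ lies in $U$. Then $2r<1$. Let $c_0=\gamma|_{[1-r,1+r]}$, let $v$ be a heading of $c_0$, and let $v^\perp$ be a unit vector orthogonal to $v$.

Let $\sigma:[-\ell,\ell]\to S$ be a segment from $\Phi^{-1}(-\delta v^\perp)$ to $\Phi^{-1}(\delta v^\perp)$, where $\delta>0$ is so small that $\sigma$ lies within distance $\eps r$ of $p$. In particular, $2\ell\le\eps$. By (ii), a heading of $\sigma$ makes an angle at most $2\eps$ with $v^\perp$, and $\|\Phi(\sigma(0))\|\le\eps\ell$. By (i) and (iv), $c_0$ meets the interior $\sigma^\circ$ of $\sigma$.

Suppose that $|p\gamma(t)|\le2\eps r$. Then $t>r$, and the arc $\gamma|_{[t-r,t+r]}$ lies in $U$. Its headings are within $6\eps$ of $\pm v$. If the arc is disjoint from $c_0$, this is (iv). Otherwise, as $\gamma$ is simple, the two arcs overlap, and (ii) applies to their union.

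Consequently, whenever $\gamma(t)\in\sigma^\circ$, the ray crosses $\sigma$ there at an angle within $12\eps$ of $\pi/2$, by (iii). Also, the arc $\gamma|_{[t-r,t+r]}$ has no second point on $\sigma$, by (ii). So the times at which $\gamma$ meets $\sigma^\circ$ can be listed as $t_1<t_2<\cdots$. Put $x_i=\gamma(t_i)$, and let $X$ be the non-empty set of these distinct points.

\medskip\noindent\textbf{Step 2.} \emph{The set $X$ has no isolated point.}
Lemma \ref{rec} applies to $\gamma$, with $I_n=[n+1,2n+1]$. Given $x_i$ and a small $r'>0$, it yields $s>t_i+r'$ with $|x_i\gamma(s)|\le2\eps r'$. By Step 1, the arc $\gamma|_{[s-r',s+r']}$ has a heading within $6\eps$ of $\pm v$. By (iv), it meets the subsegment of $\sigma$ with centre $x_i$ and length $2r'$. The intersection point is not $x_i$, because $\gamma$ is simple.

\medskip\noindent\textbf{Step 3.} \emph{A graph.}
Choose $x_i$ with points of $X$ on both of its sides in $\sigma$. By Step 2, there are infinitely many on each side. So we can choose $j,k>i$ with $x_j$ and $x_k$ on opposite sides of $x_i$. By Step 2 again, there is $m>\max(j,k)$ with $x_m$ strictly between $x_j$ and $x_k$.

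Let $\Gamma=\gamma([t_i,t_m])$, and let $\sigma'$ be the smallest subsegment of $\sigma$ containing $x_i,\dots,x_m$. The ends of $\Gamma$ are interior to $\sigma'$, and the ends of $\sigma'$ are interior to $\Gamma$.

The connected graph $\Gamma\cup\sigma'$ has $n=m-i+1$ vertices and $2(n-1)$ edges. By Euler's formula it has $n$ faces, all open discs. Call a \emph{corner} an angle of a face with one side on $\Gamma$ and the other on $\sigma'$. The four ends are vertices of degree $3$, each with two corners and one straight angle. Every other vertex has four corners. So there are $4n-8$ corners in all.

The boundary walk of a face passes from $\Gamma$ to $\sigma'$, or back, exactly at its corners. Between corners it moves monotonically along one of these simple arcs. Hence every face has a positive even number of corners. If $b$ faces have exactly two, then
\[
4n-8\ge2b+4(n-b),
\]
that is, $b\ge4$.

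A face with two corners is bounded by a subarc of $\Gamma$ and a subsegment of $\sigma'$ with the same ends. These have no other common point, since such a point would be a vertex with two straight angles. So the closure of this face is a disc of the required kind.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Simple rays on flat tori and isosceles tetrahedra were exhibited in the introduction. Conversely, let $\gamma$ be a simple ray on $A\in\A(0)$. If $A$ is a torus, it is flat, and two cases remain.

\medskip\noindent\textbf{Case 1.} \emph{$A$ is a convex surface.}
Rescale $A$ to area $1$, and apply Lemma \ref{digon}, with $\eta=12\eps$, to the four discs of Lemma \ref{four}. As $\eps\to0$, the sets $V$ shrink to the non-conical point $p$, so $\omega(V)\to0$. We obtain four disjoint Borel sets $Y_1^\eps,\dots,Y_4^\eps$ with
\[
\diam Y_i^\eps\to0,\qquad\liminf_{\eps\to0}\omega(Y_i^\eps)\ge\pi .
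\]
Along a sequence of values of $\eps$, they converge to points $y_1,\dots,y_4$.

If $k$ of these points equal $y$, then every ball about $y$ has curvature at least $k\pi$, and so $\omega(\{y\})\ge k\pi$. A point has curvature less than $2\pi$, hence the $y_i$ are distinct. Each has curvature at least $\pi$, and the total curvature is $4\pi$, so each has curvature exactly $\pi$. Thus $A$ is an isosceles tetrahedron.

\medskip\noindent\textbf{Case 2.} \emph{$A$ is not orientable.}
Let $\tilde A$ be the orientable double cover, with deck involution $J$. The two lifts $\tilde\gamma$ and $J\tilde\gamma$ of $\gamma$ are disjoint simple rays. By the orientable case, $\tilde A$ is a flat torus or an isosceles tetrahedron. Let $\Lambda$ be its lattice.

The ray $\tilde\gamma$ is the projection of a half-line $H$. Its direction $v$ is parallel to no lattice vector, since $\tilde\gamma$ is not periodic. The involution $J$ lifts to an isometry of $\R^2$ whose linear part $M$ is a reflection preserving $\Lambda$. The eigenlines of $M$ contain nonzero lattice vectors, of the form $\lambda\pm M\lambda$. Hence $Mv$ is not parallel to $v$.

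The image of $H$ in $\R^2/\Lambda$ is dense, and so it meets every segment transverse to $v$. Therefore $\tilde\gamma$ meets $J\tilde\gamma$, a contradiction.
\end{proof}

Lemma \ref{rec} turns Theorem \ref{main} into a statement about all rays.

\begin{theorem}\label{return}
Let $A\in\A(0)$ be neither a flat torus nor an isosceles tetrahedron. For every ray $\gamma$ on $A$ there is $L>0$ such that each subarc of $\gamma$ of length $L$ meets $\gamma([0,L])$. In particular, for every $T$, there are at least $T/(2L)-2$ pairs $s<t\le T$ with $\gamma(s)=\gamma(t)$.
\end{theorem}

\begin{proof}
If no integer $L$ has this property, then $\gamma$ satisfies the hypothesis of Lemma \ref{rec}. Its restriction to $[1,\infty)$ is then a simple ray, contrary to Theorem \ref{main}. For the count, use the disjoint intervals $[2jL,(2j+1)L]$, $j\ge1$.
\end{proof}

The number $L$ cannot be chosen independently of $\gamma$. Indeed, on a smooth convex surface which contains a cylindrical band, a ray may begin with an arbitrarily long helix. We do not know whether the linear lower bound can be replaced by a superlinear one.

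\section{Typical existence of simple rays}\label{S6}

Once negative curvature is allowed, the typical behaviour is reversed, whatever the topology.

\begin{theorem}\label{neg}
The surfaces which carry a simple ray contain an open and dense subset of $\A(-1)$.
\end{theorem}

The proof rests on the following lemma, whose exchange argument goes back to M. Morse \cite{Mo}.

\begin{lemma}\label{annulus}
Let $A\in\A(\kappa)$ contain a closed annulus $N$ bounded by two disjoint simple closed broken geodesics. Suppose that each of them has at least one corner, and that the angle of $N$ at every corner is less than $\pi$. Then $A$ carries a simple ray.
\end{lemma}

\begin{proof}
Give the universal cover $\tilde N$ its length metric. It is a strip; let $\tau$ generate its deck group. Fix corners $x$ and $y$ on its two boundary lines, and let $\alpha_n$ be a shortest path in $\tilde N$ from $x$ to $\tau^ny$. The lengths of these paths tend to infinity. A subsequence therefore converges to a curve $\alpha:[0,\infty)\to\tilde N$, all compact subarcs of which are shortest paths.

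The double of $N$ is an Alexandrov surface by Lemma \ref{glue}, and the corners are conical in it. Folding the double onto $N$ does not increase distances, so $\alpha_n$ and $\alpha$ project to geodesics of the double. Hence they have no corner as an interior point. If one of them touched a side at an interior point, it would follow that side in both directions up to its corners. This is impossible for $\alpha$, which is infinite, and for $\alpha_n$, which joins different boundary lines. So these curves meet $\partial\tilde N$ only at their ends. In particular, $\alpha$ projects to a ray $\gamma$ on $A$ which meets $\partial N$ only at time $0$.

We claim that $\alpha_n$ and $\tau^k\alpha_n$ are disjoint for $k\ne0$. They cannot coincide locally, since they would then have a common end. So they cross at every common point. The arc $\alpha_n$ separates the strip, and both ends of $\tau^k\alpha_n$ lie on the same side of it. Thus, if the arcs meet, they cross at least twice. Exchanging their subarcs between two crossings produces a shortest path which is broken at an interior point of $\tilde N$. This is impossible, and the claim follows.

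Crossings persist under uniform convergence, so $\alpha$ crosses none of its translates. Suppose that $\gamma(s)=\gamma(t)$ with $s<t$. Then $s>0$, and the two branches of $\gamma$ at this point are tangent. Their orientations agree, since a geodesic cannot turn back. Following both backwards gives $\gamma(t-s)=\gamma(0)\in\partial N$, a contradiction. Hence $\gamma$ is simple.
\end{proof}

\begin{proof}[Proof of Theorem \ref{neg}]
Let $(A,d)\in\A(-1)$ contain a collar $C=\{|r|\le h\}$. By Lemma \ref{collar}, it is enough to show that all surfaces near $A$ carry simple rays.

Inscribe in each of the circles $r=\pm h/2$ a closed broken geodesic with very short equal sides. Each side is the only segment between its ends. The two broken geodesics bound an annulus $N\subset\inte C$. The circles are strictly convex, so all angles of $N$ have a common value $\beta<\pi$.

For each corner $z$, with neighbours $z'$ and $z''$, choose a point $o_z\notin N$ close to $z$ on the bisector of the exterior angle. The segment $zo_z$ is unique and meets $N$ only at $z$. The comparison angles at $z$, in curvature $-1$, of the triangles $z'zo_z$ and $z''zo_z$ equal $\pi-\beta/2>\pi/2$.

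Let $A_n\to A$, and write $A_n=(A,d_n)$ as in Lemma \ref{stab}. Join consecutive corners by $d_n$-segments, and join each $z$ to $o_z$ in the same way. These segments converge uniformly to the corresponding $d$-segments. For large $n$, two of them without a common end are disjoint. Two with a common end meet only there, since otherwise one would contain the far end of the other.

So the new sides form two disjoint simple closed curves in $C$, both homotopic to its core. They bound an annulus $N_n$ which does not contain the points $o_z$. The $d_n$-segment $zo_z$ therefore leaves $z$ in the exterior angle of $N_n$. For large $n$ the comparison angles above still exceed $\pi/2$, so this segment divides the exterior angle into two parts, each larger than $\pi/2$. As the total angle at $z$ is at most $2\pi$, the angle of $N_n$ at $z$ is less than $\pi$. By Lemma \ref{annulus}, $A_n$ carries a simple ray.
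\end{proof}

Together, Theorems \ref{main} and \ref{neg} cover all curvature bounds.

\begin{corollary}
Most surfaces in $\A(-1)$ carry a simple ray, and no surface in $\A(1)$ does. In $\A(0)$, all flat tori carry one, no Klein bottle or projective plane does, and most convex surfaces do not.
\end{corollary}

\begin{proof}
We have $\A(1)\subset\A(0)$, and a surface in $\A(1)$ has no flat open subset. So it only remains to check that the isosceles tetrahedra form a set of first category. They depend continuously on a lattice, and thus form a countable union of compact sets. These compact sets have empty interior, because smooth convex surfaces are dense among convex surfaces.
\end{proof}

\end{document}
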